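\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
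\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}

\begin{document}

\title{Orthogonal pairs of Euler elements and\\
Kobayashi's multiplicity-freeness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi conjectured in 2011 that a derived functor module $A_\fq(\lambda)$,
with $\fq$ of symmetric type and $\lambda$ sufficiently regular, restricts
without multiplicities to every symmetric subgroup. We disprove this conjecture.
An orthogonal pair $(h,k)$ of Euler elements provides a parabolic subalgebra $\fq$
of symmetric type, defined by $[h,k]$, and a symmetric subgroup $G^h$.
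For hermitian groups of tube type we identify the restriction of $A_\fq(\lambda)$
to $G^h$, up to a character, with $L^2(G^h/G^{h,k})$, under a parity condition
on $\lambda$ that is automatic except for symplectic groups.
If the pair has signature $(p,r-p)$, then principal series representations occur with
multiplicity $\binom rp$, however regular $\lambda$ is.
The counterexamples include $\U_{r,r}(\C)\supseteq \GL_r(\C)$ for every $r\geq 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article applies the structure theory of Euler elements to branching problems
for unitary representations. An element $h$ of a Lie algebra $\g$ is an
{\it Euler element} if $\ad h\neq 0$ is diagonalizable and defines a grading
$\g=\g_1\oplus\g_0\oplus\g_{-1}$. We write $\tau_h:=e^{\pi i\ad h}$ for the parity
involution of this grading. Following Morinelli, Neeb and \'Olafsson \cite{MNO25},
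a pair $(h,k)$ of Euler elements is {\it orthogonal} if $\tau_h(k)=-k$.

We first describe the branching problem. Let $G$ be a connected reductive Lie group with
Cartan involution $\theta$. The unitary representations attached to elliptic orbits $G/L$
are the completions of Zuckerman's modules $A_\fq(\lambda)$. Here
$\fq=\fl_\C\oplus\fu$ is a $\theta$-stable parabolic subalgebra of $\g_\C$ and
$\lambda$ is the differential of a unitary character of $L$. One says that $\fq$ is
{\it of symmetric type} if $(\g,\fl)$ is a symmetric pair. A unitary representation is
{\it multiplicity-free} if its commutant is abelian.

\begin{conj}[Kobayashi, {\cite[Conj.~4.2]{Ko11}}]
If $\fq$ is of symmetric type and $(G,H)$ is any symmetric pair, then, for sufficiently
regular $\lambda$, the unitary completion of $A_\fq(\lambda)$ is multiplicity-free as a
representation of $H$.
\end{conj}

If $L$ is a maximal compact subgroup, then $A_\fq(\lambda)$ belongs to the scalar
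holomorphic discrete series and the assertion is a theorem of Kobayashi \cite{Ko08}.
For the minimal elliptic orbits of indefinite orthogonal groups, he showed that the discrete part
of the restriction to a product of two orthogonal groups is multiplicity-free \cite{Ko21}.
The companion conjecture \cite[Conj.~4.3]{Ko11}, which only asks for bounded multiplicities,
was proved by Kitagawa \cite{Ki21}. We know of no earlier proof or disproof of the
conjecture stated above.

Our starting point is the central idea of \cite{MNO25}: an orthogonal pair $(h,k)$ in a
simple Lie algebra generates a copy of $\fsl_2(\R)$, and its conjugacy class is
described by a choice of signs in a sum of commuting copies of $\fsl_2(\R)$.
The first fact implies that the elliptic element $[h,k]$ defines a parabolic subalgebra
of symmetric type. On the other hand, the centralizer $G^h$ is a symmetric subgroup.
So every orthogonal pair is a test case for the conjecture. If $\g$ is hermitian of real
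rank $r$, then the conjugacy class of the pair only remembers the number $p$ of positive signs.
We shall see that the $\binom rp$ possible positions of these signs reappear as a multiplicity.

Let $\g$ be simple hermitian of tube type, $G$ connected with finite center, $0<p<r$,
and let $\pi$ be the completion of the corresponding module $A_\fq(\lambda)$.
We assume that $\lambda$ is admissible and {\it even} (Definition~\ref{def:even}).
Evenness is automatic, unless $\g\cong\fsp_{2r}(\R)$, and it is also automatic for
$G=\Sp_{2r}(\R)$ with $r$ even. We prove the following:
\begin{itemize}
\item The restriction of $\pi$ to the parabolic subgroup $G^h\exp(\g_1)$ is irreducible.
  It is realized on $L^2$-functions on the set of elements of signature $(p,r-p)$
  in the Jordan algebra $\g_1$ (Theorem~\ref{thm:P}).
\item For a character $\chi$ of $G^h$, we have
  $\pi|_{G^h}\cong\chi\otimes L^2(G^h/G^{h,k})$. The most continuous part of this
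  representation has multiplicity $\binom rp$ (Theorem~\ref{thm:branch}).
\item {\bf The conjecture is false.} It fails for arbitrarily regular $\lambda$,
  for every symmetric subgroup with Lie algebra $\g_0$, and by an arbitrarily large
  multiplicity as $G$ varies (Corollary~\ref{cor:false}, Example~\ref{ex:urr}).
\end{itemize}

Several ingredients have precursors. The composition series and the unitary constituents
of the degenerate principal series used below were determined in \cite{Jo92,Sa93,Zh95},
and Lemma~\ref{lem:trans} is an instance of the spectrum generating method of \cite{BOO96}.
Relations between such constituents and derived functor modules are studied in \cite{MT07}.
Realizations of constituents on $L^2$-spaces of open orbits go back to
Kashiwara--Vergne \cite{KV79}, Sahi--Stein \cite{SS90} and Sahi \cite{Sa92}.
In particular, Theorem~\ref{thm:P} overlaps with Sahi's results on constituents defined
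by differential intertwining operators. We give an independent proof, which needs no formula
for an intertwining kernel and identifies the module as $A_\fq(\lambda)$.
For holomorphic representations, the identification of the restriction with an
$L^2$-space is known from \cite{OO96}. The Plancherel multiplicities are taken from \cite{BS97}.

The paper is organized as follows. Section~\ref{sec:2} attaches the modules $A_\fq(\lambda)$
to orthogonal pairs and computes their parameters. In Section~\ref{sec:3} we embed them into
degenerate principal series. Section~\ref{sec:4} determines the restriction to the parabolic
subgroup. Its main step uses a single $\fsl_2(\R)$-subalgebra to pass from this
subgroup to $G$. The multiplicities are derived in Section~\ref{sec:5}, and the Outlook lists
what remains open. An appendix collects the standard facts (J1)--(J5) on Jordan algebras
that we use.

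\medskip
\nin{\bf Notation and conventions:}
\begin{itemize}
\item $G^h$ is the stabilizer of $h$ under the adjoint action, $G^{h,k}:=G^h\cap G^k$,
  and $G^{\{\pm h\}}$ is the stabilizer of the set $\{\pm h\}$.
\item $N:=\exp(\g_1)$, $\overline N:=\exp(\g_{-1})$, $P:=G^hN$ and $\overline P:=G^h\overline N$.
\item $E:=\g_1$ is a euclidean Jordan algebra of rank $r$, with Peirce constant $d$,
  dimension $n=r+\frac d2r(r-1)$, determinant $\Delta$ and trace form $(\cdot|\cdot)$.
\item $\Omega_j\subseteq E$ is the set of elements with $j$ positive and $r-j$ negative eigenvalues.
\item Scalar products are linear in the first argument.
\end{itemize}

\section{Derived functor modules attached to orthogonal pairs}
\label{sec:2}

In this section we recall the orthogonal pairs in hermitian Lie algebras and describe
the modules they define. From now on, $\g$ is a simple hermitian Lie algebra of real
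rank $r\geq 2$ containing an Euler element $h$, so that $\g$ is of tube type.
The group $G$ is connected with finite center. We fix a Cartan involution $\theta$
with $\theta(h)=-h$ and write $\g=\fk\oplus\fp$ and $K=\exp\fk$.

\subsection{The elliptic element of an orthogonal pair}

We use the following description from \cite[Thms.~2.6, 2.9]{MNO25}.
There are commuting $\theta$-stable subalgebras $\fs_1,\dots,\fs_r\cong\fsl_2(\R)$
with bases $h_j,k_j\in\fp$ and $z_j=[h_j,k_j]\in\fk$, corresponding to
\[ \frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
   \frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
   \frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
Here $h=h_1+\dots+h_r$, the span $\fa$ of the $h_j$ is maximal abelian in $\fp$,
the element $z_1+\dots+z_r$ is central in $\fk$, and the elements $c_j:=k_j+z_j$
form a Jordan frame of $E$. The conjugacy classes of orthogonal pairs
are represented by $(h,k^p)$, $0\leq p\leq r$, where
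\[ k^p:=k_1+\dots+k_p-k_{p+1}-\dots-k_r, \]
and each of these pairs generates a subalgebra isomorphic to $\fsl_2(\R)$.
We normalize the invariant form $\la\cdot,\cdot\ra$ on $\g_\C$ by
$\la h_i,h_j\ra=\delta_{ij}$, so that $\la z_i,z_j\ra=-\delta_{ij}$.

We fix $p$ with $0<p<r$ and put
\[ q:=r-p,\qquad k:=k^p,\qquad z:=[h,k]=z_1+\dots+z_p-z_{p+1}-\dots-z_r. \]
Let $L:=G^z$, with Lie algebra $\fl$.

\begin{lem}\label{lem:conj}
The elements $h$ and $-iz$ are conjugate under $\Inn(\g_\C)$. For
$\fu:=\ker(\ad(-iz)-1)$, the $\theta$-stable parabolic subalgebra
$\fq:=\fl_\C\oplus\fu$ is of symmetric type, and the center of $\fl$ is $\R z$.
\end{lem}

\begin{proof}
In the copy of $\fsl_2(\C)$ generated by $h$ and $k$, both $h$ and $-iz$ correspond to
matrices with eigenvalues $\pm\frac12$, so they are conjugate. Hence $\ad z$ has
the eigenvalues $0,\pm i$, and $e^{\pi\ad z}$ is an involution of $\g$ with fixed point
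algebra $\fl$. The last assertion holds because the center of $\g_0$ is $\R h$.
\end{proof}

\begin{center}
\begin{tabular}{||l|l|l|l|l||}\hline
$\g$ & $(r,d)$ & $\fl$ & $\g_0$ & $\g^{h,k}$\\ \hline\hline
$\fsp_{2r}(\R)$ & $(r,1)$ & $\fu_{p,q}(\C)$ & $\R\oplus\fsl_r(\R)$ & $\so_{p,q}(\R)$\\
$\su_{r,r}(\C)$ & $(r,2)$ & $\fs(\fu_{p,q}(\C)\oplus\fu_{q,p}(\C))$ & $\R\oplus\fsl_r(\C)$ & $\su_{p,q}(\C)$\\
$\so^*(4r)$ & $(r,4)$ & $\fu_{2p,2q}(\C)$ & $\R\oplus\fsl_r(\mathbb H)$ & $\fu_{p,q}(\mathbb H)$\\
$\so_{2,d+2}(\R)$ & $(2,d)$ & $\R\oplus\so_{2,d}(\R)$ & $\R\oplus\so_{1,d+1}(\R)$ & $\so_{1,d}(\R)$\\
$\mathfrak e_{7(-25)}$ & $(3,8)$ & $\R\oplus\mathfrak e_{6(-14)}$ & $\R\oplus\mathfrak e_{6(-26)}$ & $\mathfrak f_{4(-20)}$\\ \hline
\end{tabular}\\[2mm]
Table 1: The subalgebras attached to $(h,k^p)$ for $0<p<r$.
\end{center}

\begin{rem}\label{rem:orbit} (The classical picture)
The following observation is not needed later, but it explains the multiplicities.
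In $\fs_j$, the element $th_j\pm\sqrt{1+t^2}\,z_j$ is conjugate to $\pm z_j$.
For a regular element $y=\sum_j t_jh_j\in\fa$, the elliptic orbit $\Ad(G)z$ therefore contains
the $\binom rp$ points
\[ y+\sum_{j=1}^r\varepsilon_j\sqrt{1+t_j^2}\,z_j,\qquad
   \varepsilon\in\{\pm1\}^r \text{ with exactly $p$ positive entries.} \]
They all have the $\g_0$-component $y$. No two of them are conjugate under $G^h$, because
the centralizer of $y$ preserves each ray $\R_+c_j$. For $p\in\{0,r\}$, the corresponding
fibers are single orbits \cite{KN18}.
\end{rem}

\subsection{The parameters of $A_\fq(\lambda)$}

Let $\ft$ be a Cartan subalgebra of $\fk$ containing $\ft^-:=\sum_j\R z_j$. It is also
a Cartan subalgebra of $\g$, and $\ft=\ft^-\oplus\ft^+$ with $\ft^+\subseteq\g_0$.
The functionals $\gamma_j:=\la-iz_j,\cdot\ra$ are orthonormal, and they are
Harish-Chandra's strongly orthogonal long roots. By the theorem of Harish-Chandra and Moore,
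the non-zero restrictions of roots to $\ft^-$ are the following, where $i<j$:
\begin{itemize}
\item $\pm\gamma_j$ (multiplicity $1$) and $\pm\frac12(\gamma_i+\gamma_j)$ (multiplicity $d$),
  coming from the non-compact roots;
\item $\pm\frac12(\gamma_i-\gamma_j)$ (multiplicity $d$), coming from compact roots.
\end{itemize}
We identify $m\in\R^r$ with $\sum_j m_j\gamma_j$ and choose positive compact roots compatibly
with $\gamma_1>\dots>\gamma_r$. They include the roots of $\fu\cap\fk_\C$, and their half sum
restricts to
\[ \rho\in\R^r,\qquad \rho_j=\tfrac d4(r+1-2j). \]

The functional $\lambda$ is called {\it admissible} if it is the differential of a unitary
character of $L$ and has non-negative scalar product with the roots of $\fu$.
By Lemma~\ref{lem:conj}, it then has the form
\[ \lambda=\ell\varpi,\qquad \ell\geq0,\qquad
   \varpi:=\la-iz,\cdot\ra=\gamma_1+\dots+\gamma_p-\gamma_{p+1}-\dots-\gamma_r. \]
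Every $\ell\in\N_0$ occurs, and ``sufficiently regular'' means that $\ell$ is large.
We write $\rho_\g=\rho(\fu)+\rho_\fl$ for the half sum of a positive system containing the roots of $\fu$.

\begin{thm}[{\cite[Thm.~5.3]{VZ84}}]\label{thm:VZ}
For admissible $\lambda$, the module $A_\fq(\lambda)$ is the unique irreducible
$(\g,K)$-module with the following properties:
\begin{itemize}
\item[\rm(a)] It contains the $K$-type of highest weight $\mu:=\lambda+2\rho(\fu\cap\fp_\C)$.
\item[\rm(b)] Its infinitesimal character is $\lambda+\rho_\g$.
\item[\rm(c)] The highest weight of each of its $K$-types is the sum of $\mu$ and a
  non-negative integral combination of roots of $\fu\cap\fp_\C$.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:par}
Put
\[ s:=\ell+\frac n{2r},\qquad a:=\ell+1+\frac d2(p-1),\qquad b:=\ell+1+\frac d2(q-1). \]
Then $\lambda+\rho_\g=s\varpi+\rho_\fl$ and $\mu=(a,\dots,a,-b,\dots,-b)$, with $p$ entries $a$.
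Moreover,
\begin{equation}\label{eq:walls}
a+\rho_p=s+\tfrac12\quad\mbox{ and }\quad -b+\rho_{p+1}=-s-\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
The character $\rho(\fu)$ of $\fl$ is a multiple of $\varpi$. Its value on $-iz$ is $n/2$,
so that $\rho(\fu)=\frac n{2r}\varpi$. The roots of $\fu\cap\fp_\C$ are those restricting to
$\gamma_j$ or $\frac12(\gamma_i+\gamma_j)$ with $i,j\leq p$, or to
$-\gamma_j$ or $-\frac12(\gamma_i+\gamma_j)$ with $i,j>p$. They are permuted by $-\tau_h$,
so their sum vanishes on $\ft^+$. Adding their restrictions gives the formula for $\mu$.
Finally, \eqref{eq:walls} follows from $\frac nr=1+\frac d2(r-1)$.
\end{proof}

\begin{defn}\label{def:even}
An admissible $\lambda$ is called {\it even} if $a+b\in\Z$, that is, if $2\ell+\frac{dr}2\in\Z$.
\end{defn}

\begin{lem}\label{lem:even}
Every admissible $\lambda$ is even if $d\geq2$, or if $G=\Sp_{2r}(\R)$ with $r$ even.
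\end{lem}

\begin{proof}
In both cases $dr$ is even by Table 1, so we have to show that $2\ell\in\Z$.
For $\Sp_{2r}(\R)$ this is the integrality of $\lambda$ for $K=\U_r(\C)$.
If $d\geq2$, then some root $\alpha$ restricting to $\frac12(\gamma_1-\gamma_r)$ does not vanish
on $\ft^+$. Its squared length exceeds $\frac12$, hence equals $1$, and
$2\ell=\lambda(\alpha^\vee)\in\Z$.
\end{proof}

\section{An embedding into a degenerate principal series}
\label{sec:3}

From now on, $\lambda$ is admissible and even. In this section we realize
$A_\fq(\lambda)$, together with its scalar product, in a space of sections over
$\Sigma:=G/\overline P\cong K/K^h$.

The weight $(a,\dots,a)=\mu+(a+b)(\gamma_{p+1}+\dots+\gamma_r)$ is integral and orthogonal to the
compact roots, so it defines a character $\chi_K$ of $K$. Its differential vanishes on $\fk\cap\g_0$.
As $G^h=K^h\exp(\fp\cap\g_0)$, the restriction $\chi_K|_{K^h}$ extends to a unitary character
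$\chi$ of $G^h$ that is trivial on the identity component.

Let $\delta\colon G^h\to\R_+$ be the character from (J2). For $t\in\R$, the group $G$ acts by left
translations on
\[ I_t:=\big\{\varphi\in C^\infty(G)\colon
   \varphi(g'g\bar n)=\chi(g)^{-1}\delta(g)^{t+\frac n{2r}}\varphi(g')
   \text{ for } g'\in G,\ g\in G^h,\ \bar n\in\overline N\big\}. \]
The scalar product $(\cdot,\cdot)_K$ of $L^2(K)$ is a $G$-invariant pairing of $I_{-t}$ with $I_t$.
Restricted to $K$, the elements of $I_t$ are the products of $\chi_K^{-1}$ with smooth functions
on $\Sigma$. By (J5), the $K$-types of $I_t$ therefore have multiplicity one, and their highest weights are
\[ \Lambda:=\{m\in(a+\Z)^r\colon m_1\geq\dots\geq m_r\}. \]
We write $V_m$ for these $K$-types and $\pr_m$ for the corresponding projections. We always put
\[ x:=m+\rho\quad\mbox{ and }\quad x':=m'+\rho. \]
The Casimir operator $C$ of $K$ acts on $V_m$ by $|x|^2-|\rho|^2$.

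\begin{lem}\label{lem:trans}
For $X\in\fp$, let $\omega_X(\kappa):=\la\Ad(\kappa^{-1})X,h\ra$, $\kappa\in K$.
If $\varphi\in V_m\subseteq I_t$, then
\[ X\varphi=-\sum_{m'}\Big(t+\frac{|x'|^2-|x|^2}2\Big)\pr_{m'}(\omega_X\varphi), \]
where $m'$ runs through the elements of $\Lambda$ of the form $m\pm\gamma_j$.
\end{lem}

\begin{proof}
Let $R$ denote differentiation from the right. Fix $\kappa\in K$ and decompose
$Y:=\Ad(\kappa^{-1})X$ as $Y_1+Y_0+Y_{-1}$. Then $Y=[h,Y]+Y_0+2Y_{-1}$ with $[h,Y]\in\fk$.
The differential of $\delta$ is $\la h,\cdot\ra$, so that, at the point $\kappa$,
\[ X\varphi=-R(Y)\varphi=-\Big(t+\frac n{2r}\Big)\omega_X\varphi-R([h,Y])\varphi. \]
Choose a basis $(Z_i)$ of $\fk$ with $\la Z_i,Z_j\ra=-\delta_{ij}$, so that $C=-\sum_iR(Z_i)^2$.
We have $R(Z_i)\omega_X=\la Z_i,[h,Y]\ra$. The $K$-module $\fp_\C$ has the highest weights
$\gamma_1$ and $-\gamma_r$, so that $C\omega_X=(1+2\rho_1)\omega_X=\frac nr\omega_X$.
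The product rule now yields
\[ C(\omega_X\varphi)=\omega_XC\varphi+\frac nr\omega_X\varphi+2R([h,Y])\varphi. \]
Hence $X\varphi=-t\omega_X\varphi-\frac12\big(C(\omega_X\varphi)-\omega_XC\varphi\big)$.

The products $\omega_X\varphi$ span a quotient of $\fp_\C\otimes V_m$. If $V_{m'}$ occurs in it,
then $m'-m$ is a non-compact root contained in $\sum_j\Z\gamma_j$, hence equal to some $\pm\gamma_j$.
\end{proof}

Since $\lambda$ is even, $\mu$ belongs to
\[ \Lambda_p:=\{m\in\Lambda\colon m_p\geq a,\ m_{p+1}\leq-b\}. \]
By \eqref{eq:walls}, every $m\in\Lambda_p$ satisfies
\begin{equation}\label{eq:signs}
x_1>\dots>x_p\geq s+\tfrac12\quad\mbox{ and }\quad -s-\tfrac12\geq x_{p+1}>\dots>x_r.
\end{equation}
We can therefore define positive numbers
\[ \nu(m):=\prod_{j=1}^r\frac{\Gamma(|x_j|+\frac12-s)}{\Gamma(|x_j|+\frac12+s)},
   \qquad m\in\Lambda_p. \]
By Stirling's formula, $\nu$ is bounded and $\nu^{-1}$ grows at most polynomially.

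\begin{thm}[Embedding Theorem]\label{thm:emb}
The $(\g,K)$-submodule $V\subseteq I_s$ generated by $V_\mu$ is isomorphic to $A_\fq(\lambda)$.
Its set $\Lambda_V$ of highest weights is contained in $\Lambda_p$, and
\[ \la\varphi,\psi\ra_\pi:=\sum_{m\in\Lambda_p}\nu(m)\,(\pr_m\varphi,\pr_m\psi)_K \]
is an invariant scalar product on $V$.
\end{thm}

\begin{proof}
{\bf Step 1:} The space $W:=\bigoplus_{m\in\Lambda_p}V_m$ is a submodule.
Suppose that $m\in\Lambda_p$ and $m'=m\pm\gamma_j\in\Lambda\setminus\Lambda_p$. Then either
$m_p=a$ is lowered or $m_{p+1}=-b$ is raised. In both cases \eqref{eq:walls} gives
\[ |x'|^2-|x|^2=(s-\tfrac12)^2-(s+\tfrac12)^2=-2s, \]
so that the coefficient in Lemma~\ref{lem:trans} vanishes for $t=s$.

\nin{\bf Step 2:} The form $\la\cdot,\cdot\ra_\pi$ is invariant on $W$. It is clearly $K$-invariant.
Let $m$ and $m'=m\pm\gamma_j$ belong to $\Lambda_p$. After exchanging them if necessary,
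$|x_j'|=|x_j|+1$. With $u:=|x_j|+\frac12$, we have
\[ \frac{|x'|^2-|x|^2}2=u\quad\mbox{ and }\quad \frac{\nu(m')}{\nu(m)}=\frac{u-s}{u+s}. \]
For $X\in\fp$, the function $\omega_X$ is real. For $\varphi\in V_m$ and $\psi\in V_{m'}$ we thus obtain
\[ \la X\varphi,\psi\ra_\pi+\la\varphi,X\psi\ra_\pi
   =-\big(\nu(m')(s+u)+\nu(m)(s-u)\big)(\omega_X\varphi,\psi)_K=0. \]

\nin{\bf Step 3:} By Step 2, $W$ is completely reducible. As $V_\mu$ has multiplicity one,
it generates an irreducible submodule $V$. We verify the conditions in Theorem~\ref{thm:VZ}.
Condition (a) is clear. Condition (c) holds because, for $m\in\Lambda_p$, the difference $m-\mu$ is a
non-negative integral combination of $\gamma_1,\dots,\gamma_p,-\gamma_{p+1},\dots,-\gamma_r$.
The infinitesimal character of $I_s$ is $\pm s\la h,\cdot\ra+\rho_{\g_0}$, where the sign
is irrelevant because $h$ is conjugate to $-h$. An inner automorphism as in Lemma~\ref{lem:conj}
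transforms it into $s\varpi+\rho_\fl$, and this equals $\lambda+\rho_\g$ by Lemma~\ref{lem:par}.
\end{proof}

The closure $\overline V$ of $V$ in $I_s$ is $G$-invariant. The form $\la\cdot,\cdot\ra_\pi$ is
continuous and $\g$-invariant on $\overline V$, hence $G$-invariant. Completion yields the irreducible
unitary representation $(\pi,\cH)$ associated to $A_\fq(\lambda)$. The operator
\[ A:=\sum_{m\in\Lambda_V}\nu(m)^{-1}\pr_m\colon I_{-s}\to\overline V \]
is continuous and satisfies
\begin{equation}\label{eq:A}
\la Af,\varphi\ra_\pi=(f,\varphi)_K\quad\mbox{ for }\quad f\in I_{-s},\ \varphi\in\overline V.
\end{equation}
Both pairings in \eqref{eq:A} are $G$-invariant, so that $A$ is $G$-equivariant.

\section{The restriction to the parabolic subgroup}
\label{sec:4}

In this section we determine $\pi|_P$. We identify $E$ with the open dense subset
$\exp(E)\overline P$ of $\Sigma$, and $f\in I_{-s}$ with the function $f\circ\exp$ on $E$.
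Then $C_c^\infty(E)$ is a $P$-invariant subspace of $I_{-s}$. On it, $N$ acts by translations and $g\in G^h$
acts by $(gf)(y)=\chi(g)\delta(g)^\ell f(g^{-1}y)$.
For the Fourier transform $\hat f(\xi):=\int_Ef(y)e^{i(y|\xi)}\,dy$, this becomes
\begin{equation}\label{eq:Pact}
(\exp(y)F)(\xi)=e^{i(y|\xi)}F(\xi),\qquad
(gF)(\xi)=\chi(g)\delta(g)^{\ell+\frac nr}F(g^\top\xi).
\end{equation}

The positive semidefinite form
\[ B(f,f'):=\la Af,Af'\ra_\pi=\sum_{m\in\Lambda_V}\nu(m)^{-1}(\pr_mf,\pr_mf')_K \]
is continuous and translation invariant on $C_c^\infty(E)$. By the Bochner--Schwartz Theorem,
there is a unique positive tempered measure $\sigma$ on $E$ with
\[ B(f,f')=\int_E\hat f\,\overline{\hat f'}\,d\sigma. \]
Let $\cH_0\subseteq\cH$ be the closure of $A(C_c^\infty(E))$. The assignment $Af\mapsto\hat f$
extends to a $P$-equivariant unitary operator $\cH_0\to L^2(E,\sigma)$.
No non-zero element of $\overline V$ vanishes on the dense subset $E\subseteq\Sigma$,
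so \eqref{eq:A} shows that $\cH_0\neq\{0\}$.

\begin{lem}\label{lem:meas}
There are constants $\alpha_j\geq0$ with
$d\sigma=\sum_{j=0}^r\alpha_j1_{\Omega_j}|\Delta(\xi)|^{2s}\,d\xi$.
\end{lem}

\begin{proof}
The $G^h$-invariance of $B$ and \eqref{eq:Pact} imply that
\begin{equation}\label{eq:relinv}
\sigma(gS)=\delta(g)^{2\ell+\frac{2n}r}\sigma(S)
\end{equation}
for Borel sets $S\subseteq E$ and $g\in G^h$. By (J3), the identity component of $G^h$ has
finitely many orbits in $E$. On each of them, $\sigma$ is relatively invariant. It is
therefore either zero or a smooth positive density, which is determined up to a constant by \eqref{eq:relinv}.
On $\Omega_j$, the density $|\Delta|^{2s}d\xi$ satisfies \eqref{eq:relinv}.

Every other orbit contains an element $\xi=\pm c_1\pm\dots\pm c_j$ with $0\leq j<r$.
The element $g:=\exp(h_r)$ fixes $\xi$ and satisfies $\delta(g)=e^1$.
By (J1) and (J3), its determinant on the tangent space of the orbit at $\xi$ is $e^{jd/2}$.
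If $\sigma$ did not vanish on this orbit, then \eqref{eq:relinv} would give
$2\ell+\frac{2n}r=\frac{jd}2$. This is impossible because $\frac{jd}2<\frac nr$.
\end{proof}

The next lemma shows that the signs in \eqref{eq:signs} determine the signature of the spectrum.

\begin{lem}\label{lem:sign}
We have $\alpha_j=0$ for $j\neq p$.
\end{lem}

\begin{prf@placeholder}\end{prf@placeholder}
\begin{proof}
Let $j\neq p$, and let $\mathcal C\subseteq\R^r$ be the closed cone of vectors with at most $p$ positive and
at most $q$ negative entries. It is $S_r$-invariant. Choose $v\in\R^r$ with distinct entries,
of which $j$ are positive and $r-j$ are negative. Then $v\notin\mathcal C$. For small $\epsilon>0$,
the symmetric polynomial
\[ \Phi(x):=\prod_{v'\in S_r\cdot v}\big(|x-v'|^2-\epsilon^2\big) \]
is positive on $\mathcal C$ and negative in $v$. We also regard $\Phi$ as a polynomial on $E$, by evaluating it on the
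eigenvalues. Let $\Phi_i$ be its homogeneous component of degree $i$.

By (J5), there is a differential operator $D_i$ of order at most $i$ on $I_{-s}$ that acts on each $V_m$ by
$\Phi_i(x)$, and whose symbol of order $i$ at $0\in E$ is $\Phi_i(\xi/2)$.
Here we use that the shift by $(a,\dots,a)$ only adds symmetric terms of lower degree, and that
a change of trivialization does not affect principal symbols.
For $T>0$, the operator $D^T:=\sum_iT^{-i}D_i$ acts on $V_m$ by $\Phi(x/T)$. This number is positive
for $m\in\Lambda_p$ by \eqref{eq:signs}. Therefore
\begin{equation}\label{eq:pos}
B(D^Tf,f)\geq0\quad\mbox{ for }\quad f\in C_c^\infty(E).
\end{equation}

Fix $f\in C_c^\infty(E)$, and put $f_T(y):=f(Ty)$ and $f^T(y):=(D^Tf_T)(y/T)$.
Dilations multiply $B$ by positive constants, so \eqref{eq:pos}, applied to $f_T$, gives $B(f^T,f)\geq0$.
For $T\to\infty$, the coefficients are frozen at $0$ and the lower order terms of each $D_i$ disappear.
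Thus $f^T$ converges in $C_c^\infty(E)$ to the function whose Fourier transform is $\Phi(\xi/2)\hat f(\xi)$.
We conclude that
\[ \int_E\Phi(\xi/2)|\hat f(\xi)|^2\,d\sigma(\xi)\geq0. \]
By continuity, this holds for all Schwartz functions $f$, so that $\Phi(\xi/2)\geq0$ for $\sigma$-almost all $\xi$.
As $\Phi(\xi/2)$ is negative near $2\sum_iv_ic_i\in\Omega_j$, it follows that $\alpha_j=0$.
\end{proof}

It remains to show that no part of $\cH$ is concentrated on $\Sigma\setminus E$.
The subalgebra $\fs_1$ reduces this to a question in one variable.

\begin{lem}\label{lem:all}
We have $\cH_0=\cH$.
\end{lem}

\begin{proof}
Let $w:=\exp(\pi z_1)$ and $E':=\{y\in E\colon(y|c_1)\neq0\}$.

\nin{\bf Step 1:} We claim that $wE'\subseteq E$ holds in $\Sigma$. By (J4), every $y\in E'$ can be written as
$y=e^{\ad u}(tc_1+y_0)$, where $t\neq0$, the element $y_0\in E$ commutes with $\fs_1$, and $u\in\g_0$
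satisfies $[h_1,u]=-\frac12u$. Since $\Ad(w^{-1})h=h-2h_1$, we have $\Ad(w)u\in\g_1$.
The usual computation in $\SL_2(\R)$ shows that $w\exp(tc_1)\in\exp(\R c_1)\overline P$. Hence
\[ w\exp(y)\overline P=\exp(\Ad(w)u)\exp(y_0)\,w\exp(tc_1)\overline P\subseteq N\overline P. \]
In particular, $w$ maps $C_c^\infty(E')$ into $C_c^\infty(E)$.

\nin{\bf Step 2:} We claim that $A(C_c^\infty(E'))$ is dense in $\cH_0$.
Let $F\in L^2(E,\sigma)$ be orthogonal to $\hat f$ for all $f\in C_c^\infty(E')$.
By Lemma~\ref{lem:meas}, the tempered distribution $\overline F\sigma$ is given by a locally integrable
function $\psi$ with
\begin{equation}\label{eq:L2}
\int_E|\psi(\xi)|^2|\Delta(\xi)|^{-2s}\,d\xi<\infty.
\end{equation}
Its Fourier transform has finite order and is supported in the hyperplane $c_1^\perp$.
It is therefore annihilated by a power of $(y|c_1)$. So $t\mapsto\psi(\xi'+tc_1)$
is a polynomial for almost every $\xi'\in c_1^\perp$.

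By (J4), the function $t\mapsto\Delta(\xi'+tc_1)$ is affine and non-constant for almost every $\xi'$.
Let $t_0$ be its zero. No non-zero polynomial $Q$ satisfies
\[ \int_\R|Q(t)|^2|t-t_0|^{-2s}\,dt<\infty. \]
In fact, convergence near $t_0$ requires a zero of order greater than $s-\frac12$, whereas convergence
at infinity requires a degree less than $s-\frac12$. Now \eqref{eq:L2} and Fubini's Theorem imply that $\psi=0$,
so that $F=0$.

\nin{\bf Step 3:} Steps 1 and 2 and the equivariance of $A$ show that $\pi(w)\cH_0\subseteq\cH_0$.
As $w^2\in G^h$, we have equality. The stabilizer of $\cH_0$ is a closed subgroup containing $P$ and $w$.
Its Lie algebra contains $\g_0+\g_1$ and the non-zero element $\Ad(w)c_1\in\g_{-1}$.
Since $\g_{-1}$ is a simple $\g_0$-module, this subgroup is $G$.
The irreducibility of $\pi$ now implies that $\cH_0=\cH$.
\end{proof}

\begin{thm}[The restriction to $P$]\label{thm:P}
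Let $0<p<r$, and let $\lambda$ be admissible and even. Then $\pi|_P$ is irreducible and
equivalent to the representation \eqref{eq:Pact} on $L^2(\Omega_p,|\Delta(\xi)|^{2s}d\xi)$.
\end{thm}

\begin{proof}
The equivalence follows from Lemmas~\ref{lem:meas}, \ref{lem:sign} and \ref{lem:all}.
An operator commuting with $N$ is a multiplication operator. If it also commutes with $G^h$,
then it is scalar, because $G^h$ acts transitively on $\Omega_p$.
\end{proof}

\section{Multiplicities}
\label{sec:5}

We now derive the branching law for $G^h$. We need the following special case of the theorem of
van den Ban and Schlichtkrull on the most continuous part of the Plancherel decomposition.

\begin{thm}[\cite{BS97}]\label{thm:BS}
Let $G_0$ be a reductive group of Harish-Chandra's class with Iwasawa decomposition $K_0\exp(\fa)N_0$.
Let $\tau$ be an involution that commutes with the Cartan involution and acts on $\fa$ by $-1$.
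Let $H_0$ be an open subgroup of $G_0^\tau$ containing $M:=Z_{K_0}(\fa)$, and put
\[ \mathcal W:=N_{K_0}(\fa)/M\quad\mbox{ and }\quad \mathcal W_0:=N_{K_0\cap H_0}(\fa)/M. \]
Then the most continuous part of $L^2(G_0/H_0)$ is a closed invariant subspace equivalent to
\[ \int^\oplus_{\fa^*_+}\Pi_\eta\otimes\C^{|\mathcal W/\mathcal W_0|}\,d\eta. \]
Here $\fa_+^*$ is an open Weyl chamber and $\Pi_\eta$ is the spherical unitary principal series
representation with parameter $i\eta$.
\end{thm}

Outside a null set of parameters, the representations $\Pi_\eta$ are irreducible and pairwise inequivalent.

\begin{thm}[Branching Theorem]\label{thm:branch}
Let $0<p<r$, and let $\lambda$ be admissible and even. Then
\[ \pi|_{G^h}\cong\chi\otimes L^2(G^h/G^{h,k}), \]
and the most continuous part of this representation is
\begin{equation}\label{eq:mc}
\int^\oplus_{\fa^*_+}(\chi\otimes\Pi_\eta)\otimes\C^{\binom rp}\,d\eta.
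\end{equation}
\end{thm}

\begin{proof}
{\bf Step 1:} We start from Theorem~\ref{thm:P}. Multiplication by $|\Delta|^{\ell+n/r}$ transforms
the action of $G^h$ into $(gF)(\xi)=\chi(g)F(g^\top\xi)$ on $L^2(\Omega_p,|\Delta|^{-n/r}d\xi)$.
The inversion $\xi\mapsto\xi^{-1}$ preserves $\Omega_p$ and this measure. By (J2), it transforms the action into
$(gF)(\xi)=\chi(g)F(g^{-1}\xi)$.

The $\g_1$-component of $2k$ is
\[ e^p:=c_1+\dots+c_p-c_{p+1}-\dots-c_r\in\Omega_p. \]
Its $\g_{-1}$-component is the unique element completing $e^p$ and $2h$ to an $\fsl_2$-triple.
So the stabilizer of $e^p$ in $G^h$ is $G^{h,k}$. This proves the first assertion.

\nin{\bf Step 2:} The center of $G$ acts trivially on $\Omega_p$, so that we may work with
$G_0:=\Ad(G^h)$ and $H_0:=\Ad(G^{h,k})$. As a Levi subgroup of $\Ad(G)$, the group $G_0$ is of Harish-Chandra's class.
In each $\fs_j$ we have $\tau_k(h_j)=-h_j$. Conjugation with $\tau_k$ therefore defines an involution $\tau$ of $G_0$
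acting on $\fa$ by $-1$. It commutes with $\theta$ because $\theta(k)=-k$ and $\tau_{-k}=\tau_k$.
The fixed point algebra of $\tau_k$ is the centralizer of $k$, so that $H_0$ is open in $G_0^\tau$.

The group $N_{K_0}(\fa)$ permutes the lines $\R c_j$. It acts by isometries that preserve the positive cone,
so it permutes the elements $c_j$. Hence $M$ fixes $e^p$, and $\mathcal W_0$ is the stabilizer
$S_p\times S_q$ of $e^p$ in $\mathcal W\cong S_r$. Now \eqref{eq:mc} follows from Theorem~\ref{thm:BS}.
\end{proof}

The multiplicities cannot be removed by a different choice of the symmetric subgroup with Lie algebra $\g_0$.

\begin{cor}\label{cor:false}
Let $0<p<r$, let $\lambda$ be admissible and even, and let $H\subseteq G$ be a closed subgroup with Lie algebra $\g_0$.
Then the commutant of $\pi(H)$ contains a full matrix algebra of size $\binom rp$.
In particular, $\pi|_H$ is not multiplicity-free.

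Consequently, Kobayashi's conjecture fails for each of the groups
\[ \SU_{r,r}(\C),\quad \SO^*(4r)\quad (r\geq2),\qquad \SO_{2,m}(\R)_e\quad (m\geq3),\qquad E_{7(-25)}, \]
and for $\Sp_{2r}(\R)$ with $r$ even.
\end{cor}

\begin{proof}
The group $H$ normalizes the center $\R h$ of $\g_0$, and the only Euler elements on this line are $\pm h$.
So it suffices to consider $H=G^{\{\pm h\}}=G^h\cup w_0G^h$, where $w_0:=\exp(\pi z)$.

Let $\cH_\pm$ be the spectral subspaces of the selfadjoint generator of $\pi(\exp\R h)$ for the two open half-lines.
They are $G^h$-invariant and exchanged by $\pi(w_0)$. The part of \eqref{eq:mc} on which $\eta(h)>0$ is non-zero
and contained in $\cH_+$. Hence the commutant of $G^h$ on $\cH_+$ contains a matrix algebra of size $\binom rp$.
An operator $T$ in this commutant extends, by $\pi(w_0)T\pi(w_0)^{-1}$ on $\cH_-$ and by $0$ on
$(\cH_+\oplus\cH_-)^\perp$, to an operator commuting with $\pi(H)$. This extension map is an injective algebra homomorphism.

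For the listed linear groups, $\tau_h$ integrates to an involution of $G$, and $(G,G^{\tau_h})$ is a symmetric pair.
The subalgebra $\fq$ is of symmetric type by Lemma~\ref{lem:conj}. Every $\ell\in\N_0$ defines an admissible $\lambda$,
which is even because $dr$ is even. Finally, $\binom rp\geq r\geq2$.
\end{proof}

\begin{ex}\label{ex:urr} (A counterexample with connected groups)
Let $r=p+q$ with $p,q\geq1$, and consider
\[ G=\U_{r,r}(\C),\qquad L=\U_{p,q}(\C)\times\U_{q,p}(\C),\qquad H=\GL_r(\C). \]
All three groups are connected, and $L$ and $H$ are full fixed point groups of involutions.
We have $G=Z(G)\SU_{r,r}(\C)$ and $H=Z(G)\SU_{r,r}(\C)^h$, and $Z(G)$ acts by scalars.
So Lemma~\ref{lem:even} and Theorem~\ref{thm:branch} apply to {\bf every} admissible $\lambda$.
The restriction of the completion of $A_\fq(\lambda)$ to $H$ contains a continuous family of
principal series representations with multiplicity $\binom rp$.
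For $\U_{3,3}(\C)$ this multiplicity is $3$, and for $\U_{2p,2p}(\C)$ and $q=p$ it is $\binom{2p}p$.
The bound in Kitagawa's theorem \cite{Ki21} must therefore grow exponentially with the rank.
\end{ex}

\begin{rem}
For $p\in\{0,r\}$, we have $L=K$, and the restriction is multiplicity-free by \cite{Ko08}.
For the groups in Corollary~\ref{cor:false}, these are thus the only two of the $r+1$ conjugacy classes
of orthogonal pairs for which the conjecture holds with $H=G^h$.
\end{rem}

\section{Outlook}

The multiplicities in \eqref{eq:mc} belong to the continuous spectrum. Our results do not decide
whether the discrete part of the restriction is always multiplicity-free when $\fq$ is of symmetric type.
We have also not treated the parameters that are not even. They occur only for
$\g\cong\fsp_{2r}(\R)$, and they include all admissible parameters of $\Sp_{2r}(\R)$ for odd $r$.
For them, $\mu$ is not a $K$-type of any scalar degenerate principal series on $\Sigma$.

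The number $\binom rp$ counts real orbits, as in Remark~\ref{rem:orbit}. For complex groups,
$G^h/G^{h,k}$ is a complex symmetric space, and its $L^2$-space is multiplicity-free by the recent
solution of van Dijk's conjecture \cite{LXY26,Ge26}. It would be interesting to know whether
the formula in Theorem~\ref{thm:branch} holds, with a suitable line bundle, for all orthogonal pairs
classified in \cite{MNO25}.

\appendix

\section{Facts on euclidean Jordan algebras}

We use the notation of Section~\ref{sec:2}. The following facts can be found in
\cite[Chs.~III, IV, VI, VIII, XII, XIV]{FK94}. For the invariance of the sets $\Omega_j$ under the
possibly disconnected group $G^h$, see the proof of \cite[Thm.~2.9]{MNO25}.

\begin{itemize}
\item[(J1)] The frame $c_1,\dots,c_r$ is orthonormal and defines the Peirce decomposition
$E=\bigoplus_{i\leq j}E_{ij}$, where $E_{jj}=\R c_j$ and $\dim E_{ij}=d$ for $i<j$.
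The operator $\ad h_l$ acts on $E_{ij}$ by $\frac12(\delta_{il}+\delta_{jl})$.

\item[(J2)] The image of $G^h$ in $\GL(E)$ is stable under the transposition $g\mapsto g^\top$.
There is a character $\delta\colon G^h\to\R_+$ with differential $\la h,\cdot\ra$, such that
\[ \Delta(gy)=\delta(g)\Delta(y),\qquad |{\det}_E\,g|=\delta(g)^{n/r},\qquad \delta(g^\top)=\delta(g). \]
For invertible $y$, we have $(gy)^{-1}=(g^\top)^{-1}y^{-1}$. The measure $|\Delta(y)|^{-n/r}dy$ is invariant
under $G^h$ and under inversion.

\item[(J3)] Every orbit of the identity component of $G^h$ in $E$ contains an element
$\pm c_1\pm\dots\pm c_j$ with $0\leq j\leq r$. The tangent space of the orbit at this element is the sum of
all $E_{il}$ with $i\leq j$ and $i\leq l$. The open orbits are $\Omega_0,\dots,\Omega_r$, and they are $G^h$-invariant.

\item[(J4)] The subalgebra $E_0:=\bigoplus_{2\leq i\leq j}E_{ij}$ commutes with $\fs_1$.
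If $t:=(y|c_1)\neq0$, then a Frobenius transformation gives $y=e^{\ad u}(tc_1+y_0)$ with $y_0\in E_0$,
$u\in\g_0$ and $[h_1,u]=-\frac12u$. The function $t\mapsto\Delta(y+tc_1)$ is affine. Its slope
is the determinant, in $E_0$, of the $E_0$-component of $y$.

\item[(J5)] The Shilov boundary $\Sigma=K/K^h$ is a compact symmetric space with Cartan subspace $\ft^-$
and Weyl group $S_r$. The space $L^2(\Sigma)$ is the multiplicity-free sum of the $K$-types with highest weights
$m\in\Z^r$, $m_1\geq\dots\geq m_r$.

By the Harish-Chandra isomorphism (\cite[Ch.~II, \S5]{He84}), every symmetric polynomial $\Phi$ of degree
at most $i$ defines a $K$-invariant differential operator of order at most $i$ on $\Sigma$, acting on these $K$-types
by $\Phi(m+\rho)$. Its symbol of order $i$ at the base point is $K^h$-invariant, and on the dual of $\ft^-$
it equals the homogeneous component $\Phi_i$. We use the convention that $-i$ times the generator of the
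translations $\exp(ty)$ has the symbol $(y|\xi)$. Since $z_j$ corresponds to the tangent vector $c_j/2$ at $0\in E$,
the symbol at $\xi=\sum_jv_jc_j$ is $\Phi_i(v/2)$.
\end{itemize}

\end{document}
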